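\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\diag}{\operatorname{diag}}

\begin{document}

\title[Natural boundaries of the $\zeta$-functions]
{Natural boundaries of the $\zeta$-functions for regular singular
differential operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the maximal analytic continuation of the $\zeta$ and
$\eta$-functions for every self-adjoint extension of an elliptic
operator with conical singularities, of any order and in any
dimension. They continue, with isolated poles and logarithmic
branch points, either to the whole plane or to a half plane
$\Re s>\sigma$ whose edge is a natural boundary. Every
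$\sigma\leq 0$ occurs, already for first order systems on a
segment. For coupled Dirac--Coulomb operators we find exactly
which coupling constants allow a natural boundary.

\bigskip

\noindent Mathematical Subject Classification: 58J50, 34L40, 81Q10,
30B40
\end{abstract}

\maketitle

\section{Introduction}

Vacuum energies, functional determinants and spectral asymmetries
are commonly defined by continuing the function
\begin{equation}
\zeta_A(s)=\Tr\{A^{-s}\},
\end{equation}
or its signed version $\eta_A(s)$, beyond the half plane where the
trace converges \cite{Hawking,APS}. It is therefore necessary to
know how far this continuation goes. For an elliptic operator of
order $m$ with a ray of minimal growth on a closed manifold of
dimension $\nu$, it is meromorphic in the whole plane, with poles
among the points $(\nu-j)/m$, $j=0,1,\dots$ \cite{Seeley}.

\bigskip

When the coefficients have a regular singularity, the answer
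depends on the boundary condition imposed there. For scale
invariant conditions the continuation is still meromorphic
\cite{BS,Lesch,GKMs}. For the other conditions, unusual terms were
detected by Mooers \cite{Mooers} and by Falomir, Pisani and Wipf
\cite{FPW}. Falomir, Muschietti, Pisani and Seeley \cite{FMPS}
considered the first order system
\begin{equation}\label{old}
\begin{pmatrix}0&\partial_x+g/x\\ -\partial_x+g/x&0\end{pmatrix},
\qquad 0<|g|<\tfrac12,
\end{equation}
on a segment. They proved that its $\zeta$ and $\eta$-functions
have simple poles among the points $s=-2|g|k$, $k=1,2,\dots$
Kirsten, Loya and Park \cite{KLP} then treated all self-adjoint
extensions of operators of the form $-\partial_x^2+x^{-2}A_0$ near
a conical point, with $A_0\geq-1/4$. They found poles of
arbitrarily high order and logarithmic branch points. In all these
works the singularities are real and form a discrete set.

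For general elliptic cone operators, Gil, Krainer and Mendoza
\cite{GKM} obtained the complete asymptotic expansion of the trace
of the resolvent. Its coefficients are rational functions of
$\log\lambda$ and of several imaginary powers $\lambda^{i\mu_j}$.
They pointed out that the $\zeta$-function might therefore fail to
be meromorphic. To our knowledge, its domain of continuation has
not been determined.

\bigskip

Our purpose is to determine this domain. We prove
(Theorem \ref{main}) that for every self-adjoint extension of an
elliptic cone operator, and for each of the functions $\zeta$ and
$\eta$, there is a number $\sigma\in[-\infty,0]$ with the
following properties.
\begin{itemize}
\item The function continues to $\Re s>\sigma$, where its only
singularities are isolated poles and logarithmic branch points.
\item If $\sigma>-\infty$, no branch of the function continues
meromorphically across any point of the line $\Re s=\sigma$.
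\end{itemize}
The number $\sigma$ and the singular parts are given in terms of
the resolvent expansion. Nothing is assumed about the indicial
exponents or the boundary condition, and the coefficients may
depend on the radial variable. Non self-adjoint extensions are
covered under the usual ray conditions. The alternative resembles
the one found by Estermann for Euler products \cite{Estermann}.

We also show that natural boundaries do occur
(Theorem \ref{model}). We add a Coulomb term $b/x$ to (\ref{old})
and couple several such operators through the boundary condition
at $x=0$. Some extension has a natural boundary if and only if two
of the operators have $|b|>|g|$, charges $b$ of opposite signs,
and incommensurable values of $\sqrt{b^2-g^2}$. In that case the
imaginary axis is a natural boundary for almost every extension.
With suitable couplings, $\sigma$ takes any prescribed negative
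value. We know of no earlier example of a cone operator whose
$\zeta$-function has a natural boundary.

The general theorem takes the expansion of \cite{GKM} as its
input, while the examples are computed directly. The main new step
is Lemma \ref{dichotomy}, which implies that the frequencies in
each term of the expansion are either locally finite or dense in
$\R$. Its proof uses the dimension count introduced by Bernstein
for holonomic modules \cite{Bernstein} (see also \cite{Lipshitz}).
Holonomic sequences whose frequencies are assumed to be locally
finite have recently been studied in connection with Fourier
quasicrystals \cite{AK,Wei}; we do not use those results.

\bigskip

The article is organized in the following way. Section
\ref{operator} describes the operators and checks the ray
conditions for all self-adjoint extensions. Section
\ref{expansion} recalls the expansion of the trace of the
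resolvent, and Section \ref{frequencies} analyzes its frequencies.
The general theorem is proved in Section \ref{zeta}, and the first
order systems are treated in Section \ref{systems}. Section
\ref{second} draws two consequences for second order operators.

\section{The operator and its self-adjoint extensions}
\label{operator}

Let $X$ be a compact manifold of dimension $\nu$, and let $x$ be a
defining function of its boundary. A \emph{cone operator} of order
$m\geq1$ is a differential operator on sections of a Hermitian
bundle over the interior of $X$ which, near $\partial X$, has the
form
\begin{equation}\label{cone}
A=x^{-m}\sum_{j+|\alpha|\leq m}a_{j\alpha}(x,y)\,
(-ix\partial_x)^j(-i\partial_y)^\alpha,
\end{equation}
with coefficients smooth up to $x=0$. Its symbol is the usual
principal symbol in the interior, and
$\sum_{j+|\alpha|=m}a_{j\alpha}\xi^j\eta^\alpha$ near the
boundary. We always assume that $A$ is \emph{elliptic}: the symbol
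is invertible off the zero section, up to $x=0$. The Hilbert space
is $\mathbf{L_2}$ with respect to $x^{m-1}$ times a smooth
positive density. Any other power of $x$ reduces to this one by
conjugation.

For instance, every system
\begin{equation}
J\partial_x+\frac{B}{x}+V(x)\quad\text{on }[0,1]
\end{equation}
is a symmetric elliptic cone operator if $J$ is invertible and
skew-Hermitian, $B$ is Hermitian, and $V$ is smooth and Hermitian.
Both endpoints belong to $\partial X$, so boundary conditions
coupling them are included.

\bigskip

Setting $x=0$ in the $a_{j\alpha}$ gives the model operator
$A_\wedge$ on $\R_+\times\partial X$. It satisfies
$A_\wedge T_\rho=\rho^mT_\rho A_\wedge$, where
$T_\rho u(x,y)=\rho^{m/2}u(\rho x,y)$ is unitary. We use the
following description of the closed extensions
\cite[Section 2]{GKMs}.

Let $\mathcal E_\tau$ be the space of solutions of
$A_\wedge\psi=0$ of the form $x^\tau$ times a polynomial in
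$\log x$, and let
$\mathcal E=\bigoplus_{|\Re\tau|<m/2}\mathcal E_\tau$. This space
has finite dimension. It is isomorphic to the quotient of the
maximal by the minimal domain, both for $A_\wedge$ and for $A$.
If $\chi$ is a cut-off function at $x=0$, an element
$\psi\in\mathcal E_\tau$ corresponds to $\chi\psi$ for $A_\wedge$,
and to
\begin{equation}\label{lift}
\widetilde\psi=\chi\,(\psi+x\psi_1+\dots+x^m\psi_m)
\end{equation}
for $A$. Each $\psi_j$ is again $x^\tau$ times a polynomial in
$\log x$. A subspace $\mathcal L\subset\mathcal E$ thus defines
closed extensions $A_{\mathcal L}$ and $A_{\wedge,\mathcal L}$.

We call $\theta\in\R$ \emph{admissible} if the ray
$e^{i\theta}\R_+$ is interior to a closed sector $\Lambda$ on
which the ray conditions of \cite{GKM} hold. These require that
the symbol of $A$ have no eigenvalues in $\Lambda$ off the zero
section, and that $(A_{\wedge,\mathcal L}-\lambda)^{-1}$ exist and
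be $O(|\lambda|^{-1})$ for large $\lambda\in\Lambda$.

There is a geometric criterion for the second condition
(\cite{GKMr}; see also \cite[Section 2]{GKM}). Suppose that
$A_\wedge-\lambda_0$ is injective on the minimal domain and
surjective on the maximal one. Let $\mathcal K\subset\mathcal E$
be the image of its kernel, and suppose that
$\dim\mathcal K+\dim\mathcal L=\dim\mathcal E$. Then the resolvent
bound holds on the ray through $\lambda_0$ if and only if every
limit point of $T_\rho^{-1}\mathcal L$ in the Grassmannian, as
$\rho\to\infty$, is transversal to $\mathcal K$.

\begin{lem}\label{rays}
If $A_{\mathcal L}$ is self-adjoint, every $\theta\notin\pi\Z$ is
admissible.
\end{lem}

Indeed, the symbol is Hermitian, so only the model operator has to
be examined. This operator is symmetric, but
$A_{\wedge,\mathcal L}$ need not be. We therefore compare the
Green form
$[\psi,\phi]=(A\widetilde\psi,\widetilde\phi)
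-(\widetilde\psi,A\widetilde\phi)$
with the corresponding form $[\psi,\phi]_\wedge$ of $A_\wedge$.
The structure of these forms was studied in \cite{GM}.

Let $\psi\in\mathcal E_\tau$ and $\phi\in\mathcal E_{\tau'}$. Then
$[\psi,\phi]$ is the limit, as $\varepsilon\to0$, of the boundary
term at $x=\varepsilon$ in Green's formula. By Eqs.\ (\ref{cone})
and (\ref{lift}), that term has an expansion
\[
\sum_{j\geq0}\varepsilon^{\tau+\overline{\tau'}+j}\,
p_j(\log\varepsilon),
\]
with polynomials $p_j$. The term $j=0$ is the boundary term of the
model operator. It equals the constant $[\psi,\phi]_\wedge$,
because $A_\wedge\psi=A_\wedge\phi=0$. Since the limit exists,
$[\psi,\phi]-[\psi,\phi]_\wedge$ vanishes unless
$\tau+\overline{\tau'}$ is a negative integer.

On $\mathcal E_\tau$, the operator $T_\rho$ is $\rho^{m/2+\tau}$
times a polynomial in $\log\rho$. Moreover,
$[T_\rho\psi,T_\rho\phi]_\wedge=\rho^m[\psi,\phi]_\wedge$. Hence
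\[
\rho^{-m}[T_\rho\psi,T_\rho\phi]\longrightarrow[\psi,\phi]_\wedge
\qquad(\rho\to\infty)
\]
for all $\psi,\phi\in\mathcal E$. The space $\mathcal L$ is
isotropic for $[\,,]$ and has half the dimension of $\mathcal E$.
So every limit point of $T_\rho^{-1}\mathcal L$ has half the
dimension and is isotropic for $[\,,]_\wedge$. In particular, the
deficiency indices of $A_\wedge$ are equal.

For non real $\lambda_0$, the hypotheses of the criterion now
hold. The form $[\,,]_\wedge$ is definite on $\mathcal K$, since
it takes the value $2i\,\Im\lambda_0\,\|u\|^2$ on a solution $u$.
Thus no limit point meets $\mathcal K$, and the resolvent bound
holds on the ray. A Neumann series extends it to a sector. \qed

\section{Asymptotic expansion for the trace of the resolvent}
\label{expansion}

Fix an integer $\ell\geq2$ with $m\ell>\nu$, put $\lambda=e^t$,
and define
\begin{equation}\label{h}
h(t)=e^{\ell t}\,\Tr\{(A_{\mathcal L}-e^t)^{-\ell}\}.
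\end{equation}
In these variables, the main theorem of \cite{GKM} and the
supplement stated after it in that paper read as follows.

\begin{thm}[Gil, Krainer and Mendoza]\label{GKMthm}
Let $\theta$ be admissible. For large $\Re t$ in a strip
$|\Im t-\theta|<\varepsilon$, the operator in Eq.\ (\ref{h}) is of
trace class, and
\begin{equation}\label{exp}
h(t)\sim\sum_{a\in\mathcal A}e^{at}\,r_a(e^{i\mu t},t),\qquad
e^{i\mu t}=(e^{i\mu_1t},\dots,e^{i\mu_Nt}).
\end{equation}
The set $\mathcal A\subset\R$ has finitely many elements above any
given number. Each $r_a=p_a/q_a$ is a quotient of polynomials, and
$q_a(e^{i\mu t},t)$ is bounded away from zero for large $\Re t$ in
the strip. The $r_a$ with $a>0$ are constants. The $\mu_j$ are
among the numbers $\Im\tau/m$, where $\mathcal E_\tau$ is a
nonzero summand of $\mathcal E$.
\end{thm}

We only use that, for any $K$, the remainder is $O(e^{-K\Re t})$
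once enough terms are kept. We refer to $a$ as the \emph{level} of
a term. Replacing the $\mu_j$ by a basis of the group they
generate, we assume from now on that they are linearly independent
over $\mathbb Q$. Then $p_a$ and $q_a$ are polynomials in $t$ and
Laurent polynomials in $z\in(\C\setminus0)^N$.

\bigskip

Let $\K$ be the field of germs of meromorphic functions at
$t=\infty$. For a sequence $c:\Z^N\to\K$, let $V_L(c)$ be the
$\K$-linear span of the sequences
\[
k\mapsto f(k)\,c(k+u),\qquad f\in\K[k_1,\dots,k_N],\quad
\deg f\leq L,\quad |u|_\infty\leq L.
\]
We call $c$ \emph{holonomic} if $\dim V_L(c)\leq CL^N$ for some
$C$ and all $L\geq1$. Sums of holonomic sequences are holonomic.

\begin{lem}\label{coeff}
Let $r=p/q$ be one of the functions in Eq.\ (\ref{exp}). There are
constants $R_0,C,J$ and $\delta>0$ such that
\begin{equation}\label{fourier}
r(e^{i\mu t},t)=\sum_{k\in\Z^N}c_k(t)\,e^{i\mu\cdot k\,t}
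\qquad(\Im t=\theta,\ |t|\geq R_0),
\end{equation}
where each $c_k\in\K$ is holomorphic for $R_0\leq|t|<\infty$ and
satisfies there
\begin{equation}\label{decay}
|c_k(t)|\,e^{-\theta\mu\cdot k}\leq C|t|^Je^{-\delta|k|}.
\end{equation}
The sequence $k\mapsto c_k$ is holonomic.
\end{lem}

To see this, let $Q(z)t^d$ be the leading term of $q$ in $t$. We
first show that $Q$ has no zeros on the torus
$\mathbb T_\theta=\{|z_j|=e^{-\theta\mu_j}\}$. Given
$z\in\mathbb T_\theta$, Kronecker's theorem provides points $t_n$
with $\Im t_n=\theta$, $\Re t_n\to\infty$ and
$e^{i\mu t_n}\to z$. For $|u|<\varepsilon$, the zero-free
functions $t_n^{-d}q(e^{i\mu(t_n+u)},t_n+u)$ converge uniformly to
$Q(ze^{i\mu u})$. This limit is not identically zero, because the
numbers $\mu\cdot k$ are distinct. By Hurwitz's theorem,
$Q(z)\neq0$.

Consequently $r$ is holomorphic and $O(|t|^J)$ for $z$ near
$\mathbb T_\theta$ and $|t|\geq R_0$. Its Laurent expansion in $z$
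gives Eq.\ (\ref{fourier}), and Cauchy's estimates give
Eq.\ (\ref{decay}).

Finally, $f(k)c_{k+u}$ is the sequence of Laurent coefficients of
$f(z\partial_z)(z^{-u}r)$. For $\deg f\leq L$ and
$|u|_\infty\leq L$, this function is a $\K$-linear combination of
the $z^v/q^{L+1}$ with $|v|_\infty\leq C_1L$, where $C_1$ depends
only on $p$ and $q$. There are $O(L^N)$ such $v$. \qed

\section{The frequencies of the expansion}\label{frequencies}

A subset of $\R$ is \emph{locally finite} if it has finitely many
points in each bounded interval.

\begin{lem}\label{dichotomy}
Let $c:\Z^N\to\K$ be holonomic, and let the entries of
$\mu\in\R^N$ be linearly independent over $\mathbb Q$. Then
\[
\Omega=\{\mu\cdot k:\ c(k)\neq0\}
\]
is either locally finite or dense in $\R$.
\end{lem}

Suppose that $\Omega$ is neither. The idea is that, at the edge of
a gap of $\Omega$, too many translates of $c$ are linearly
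independent.

\medskip
\noindent\emph{Step 1: the edge.}
For $I\subset\R$, let $W(I)$ be the Zariski closure in $\K^N$ of
\[
\{k\in\Z^N:\ c(k)\neq0,\ \mu\cdot k\in I\}.
\]
By the descending chain condition, $W((x-\varepsilon,x+\varepsilon))$
is independent of $\varepsilon$ for small $\varepsilon>0$. Call it
$W_x$. Then $W_{x'}\subset W_x$ for $x'$ near $x$, and for compact
$I$ the set $W(I)$ is contained in a finite union of sets $W_x$.

The set $W_x$ is infinite when $x$ is an accumulation point of
$\Omega$. Hence $d=\max_x\dim W_x\geq1$. Let $Y$ be an irreducible
component of dimension $d$ of some $W_x$, and put
\[
E=\{x\in\R:\ Y\subset W_x\}.
\]
This set is closed and nonempty. It is not all of $\R$, since
$W_x$ is empty for $x\notin\overline\Omega$. Changing the sign of
$\mu$ if necessary, we find $x_0\in E$ and $\varepsilon>0$ with
\begin{equation}\label{edge}
[x_0-\varepsilon,x_0)\cap E=\emptyset.
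\end{equation}

\medskip
\noindent\emph{Step 2: localization on $Y$.}
If $d\geq2$, put $\delta=\varepsilon$. If $d=1$, let $\delta>0$ be
arbitrary. Put $I=[x_0-2\delta,x_0+2\delta]$. The set $W(I)$
contains $Y$ and has dimension $d$, so $Y$ is one of its
components. Choose a polynomial $p$ which vanishes on all the
other components but not identically on $Y$, and put
$\tilde c(k)=p(k)c(k)$. Then
\begin{equation}\label{support}
\tilde c(k)=0\quad\text{if }\mu\cdot k\in I\text{ and }k\notin Y.
\end{equation}
For $0<\varepsilon'<\delta$, the set
\[
Y(\varepsilon')=\{y\in\Z^N:\ |\mu\cdot y-x_0|<\varepsilon',\
\tilde c(y)\neq0\}
\]
is therefore contained in $Y$. It is Zariski dense in $Y$, because
$Y\subset W_{x_0}$ and $Y$ is irreducible and not contained in
$\{p=0\}$.

\medskip
\noindent\emph{Step 3: translates across the edge.}
Let $w\in\Z^N$ satisfy $-\delta\leq\mu\cdot w<0$. We claim that,
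for small $\varepsilon'$, the points $y\in Y(\varepsilon')$ with
$\tilde c(y+w)\neq0$ lie in a proper closed subset of $Y$.

By Eq.\ (\ref{support}), these points lie in $Y\cap(Y-w)$. This
proves the claim unless $Y+w=Y$, which we now assume. If $d=1$,
then $Y$ is a line with direction $w$. Such a line has only
finitely many lattice points with $\mu\cdot k\in I$, contrary to
the density of $Y(\varepsilon')$. Hence $d\geq2$ and
$\delta=\varepsilon$. By Eq.\ (\ref{edge}),
$Y\cap W_{x_0+\mu\cdot w}$ is a proper closed subset of $Y$. For
small $\varepsilon'$ it contains $y+w$ for all the points $y$ in
question, and the claim follows.

\medskip
\noindent\emph{Step 4: counting.}
The values of $\mu\cdot u$ on $\{0,\dots,L\}^N$ lie in an interval
of length $L|\mu|_1$. For large $L$, the pigeonhole principle
gives a subset $B$ of this cube such that $\mu\cdot B$ has
diameter at most $\delta$ and
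\[
|B|\geq\frac{\delta L^{N-1}}{2|\mu|_1}.
\]
Suppose that polynomials $f_u$ satisfy
\begin{equation}\label{relation}
\sum_{u\in B}f_u(k+u)\,\tilde c(k+u)=0\qquad\text{for all }k\in\Z^N.
\end{equation}
We show that they all vanish on $Y$. Otherwise, among the $u$ for
which $f_u$ does not vanish identically on $Y$, let $v$ have the
largest value of $\mu\cdot u$. Evaluate Eq.\ (\ref{relation}) at
$k=y-v$, with $y\in Y(\varepsilon')$. By Eq.\ (\ref{support}), the
terms for which $f_u$ vanishes on $Y$ are zero. By Step 3, applied
to $w=u-v$, the other terms with $u\neq v$ are zero for $y$
outside a proper closed subset of $Y$. Thus $f_v$ vanishes on a
dense subset of $Y$, a contradiction.

Some $d$ of the coordinates are algebraically independent on $Y$.
The polynomials of degree at most $L$ therefore restrict to a
space of dimension at least $L^d/d!$ on $Y$. For $\deg f_u\leq L$,
the left hand side of Eq.\ (\ref{relation}) belongs to
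$V_{L+\deg p}(c)$. It follows that
\[
C\,(L+\deg p)^N\geq\frac{\delta}{2|\mu|_1\,d!}\,L^{N-1+d}
\]
for all large $L$. If $d\geq2$, this is impossible. If $d=1$, it
gives $\delta\leq2C|\mu|_1$, whereas $\delta$ was arbitrary. \qed

\section{The $\zeta$ and $\eta$ functions}\label{zeta}

For admissible $\theta_1<\theta_2\leq\theta_1+2\pi$, define
\[
\zeta_{\theta_1,\theta_2}(s)=
\sum_{\theta_1<\arg\lambda_j<\theta_2}\lambda_j^{-s}.
\]
The sum runs over the nonzero eigenvalues of $A_{\mathcal L}$,
with algebraic multiplicities, and converges for $\Re s>\ell$. By
a \emph{spectral function} we mean a finite linear combination $Z$
of functions $e^{i\varphi s}\zeta_{\theta_1,\theta_2}(s)$ with
$\varphi\in\R$. By Lemma \ref{rays}, for every self-adjoint
extension these include the partial $\zeta$-functions
\[
\zeta_+=\zeta_{-\pi/2,\pi/2},\qquad
\zeta_-=e^{i\pi s}\zeta_{\pi/2,3\pi/2},
\]
and their combinations
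\begin{equation}\label{five}
\zeta=\zeta_++e^{-i\pi s}\zeta_-,\qquad
\eta=\zeta_+-\zeta_-,\qquad
\zeta_{\rm abs}=\zeta_++\zeta_-.
\end{equation}

Put $\Pi(s)=(s-1)\cdots(s-\ell+1)$ and, for a large real $t_0$,
\[
I_\theta[h](s)=\int_{t_0+i\theta}^{\infty+i\theta}e^{-st}h(t)\,dt.
\]
We write $\equiv$ for equality modulo entire functions. Changing
$t_0$ does not affect such equalities. By Lidskii's theorem, the
trace in Eq.\ (\ref{h}) is $\sum_j(\lambda_j-\lambda)^{-\ell}$.
Multiply it by $\lambda^{\ell-1-s}$ and integrate along the
boundary of the region $|\lambda|>e^{t_0}$,
$\theta_1<\arg\lambda<\theta_2$. The residue theorem gives
\begin{equation}\label{mellin}
\Pi(s)\,\zeta_{\theta_1,\theta_2}(s)\equiv
\frac{(\ell-1)!}{2\pi i}
\big\{I_{\theta_2}[h](s)-I_{\theta_1}[h](s)\big\}.
\end{equation}
Termwise integration is justified for $\Re s>\ell$, because on the
two rays $|\lambda_j-\lambda|$ is bounded below by a constant
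times $|\lambda_j|+|\lambda|$. Moreover,
\begin{equation}\label{shift}
e^{i\varphi s}I_\theta[h](s)=
I_{\theta-\varphi}[h(\cdot+i\varphi)](s).
\end{equation}

It follows that $\Pi Z$ is, modulo an entire function, a finite
sum of integrals $I_\theta[h']$. Each $h'$ has an expansion of the
form (\ref{exp}) along its line of integration, and we may use the
same $\mu$ for all of them. Expand their terms as in
Eq.\ (\ref{fourier}). For $\beta=a+i\mu\cdot k$, let
\begin{equation}\label{C}
C_\beta(t)=\sum_jC_{\beta,j}\,t^j\in\K
\end{equation}
be the sum, over all these integrals, of the coefficients of
$e^{\beta t}$. For other $\beta$ put $C_\beta=0$. Define
\begin{equation}\label{sigma}
\begin{gathered}
\Sigma=\{\beta:\ C_\beta\neq0\},\qquad
\Omega_a=\{\omega\in\R:\ a+i\omega\in\Sigma\},\\
\sigma=\sup\{a:\ \Omega_a\text{ is not locally finite}\}.
\end{gathered}
\end{equation}
The supremum is either attained or equal to $-\infty$.

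\begin{thm}\label{main}
Let $Z$ be a spectral function of a closed extension of an
elliptic cone operator. In particular, $Z$ may be $\zeta_\pm$,
$\zeta$, $\eta$ or $\zeta_{\rm abs}$ for any self-adjoint
extension. Then $\sigma\leq0$, and the following statements hold.
\begin{enumerate}
\item[(i)] The set $\Sigma$ has finitely many points in each
bounded subset of the half plane $\Re s>\sigma$. The function
$\Pi Z$ continues analytically along every path in this half plane
which avoids $\Sigma$. Near $\beta\in\Sigma$, $\Re\beta>\sigma$,
each branch differs by a holomorphic function from
\begin{equation}\label{local}
\sum_{j\geq0}\frac{j!\,C_{\beta,j}}{(s-\beta)^{j+1}}
-\log(s-\beta)\sum_{j\geq1}C_{\beta,-j}
\frac{(\beta-s)^{j-1}}{(j-1)!}.
\end{equation}
The first sum is finite, the second is entire, and they are not
both zero.
\item[(ii)] If $\sigma>-\infty$, no branch of $Z$ continues
meromorphically across any point of the line $\Re s=\sigma$.
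\end{enumerate}
\end{thm}

The inequality $\sigma\leq0$ holds because the terms of positive
level in Theorem \ref{GKMthm} have constant coefficients.

We next isolate the contribution of a level $a$ in a strip
$|\Im s|<H$. Consider one of the integrals $I_\theta$, and a term
$c_k(t)e^{(a+i\omega)t}$ with $\omega=\mu\cdot k$ and
$|\omega|>H+1$. For $\Re s>a$, we can rotate its path of
integration to the vertical half line
\[
t=t_0+i\theta+iy\operatorname{sign}\omega,\qquad y\geq0,
\]
provided $t_0>R_0$. By Eq.\ (\ref{decay}), the new integrand is
$O((1+y)^{|J|}e^{-y}e^{-\delta|k|})$, locally uniformly in the
whole strip. The sum of all these terms is therefore holomorphic
in the strip.

For the remaining terms $\omega$ is bounded, so
$\sum|c_k(t)|=O(|t|^J)$. We can then move the path to the real
axis, at the cost of an entire function. Adding the integrals, we
find that the contribution of level $a$ is
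\begin{equation}\label{level}
\int_{t_0}^\infty e^{-(s-a)t}
\sum_{|\omega|\leq H+1}C_{a+i\omega}(t)\,e^{i\omega t}\,dt,
\end{equation}
up to a function holomorphic in the strip. Given any $a'$, the
levels $a\leq a'$ and the remainder contribute a function
holomorphic for $\Re s>a'$.

If $a>\sigma$, the sum in Eq.\ (\ref{level}) is finite. Integrate
the series (\ref{C}) term by term, using the power series of the
exponential integrals \cite[Chapter 5]{AS}. This shows that
$\int_{t_0}^\infty e^{-(s-\beta)t}C_\beta(t)\,dt$ equals
(\ref{local}) plus an entire function. The second sum in
(\ref{local}) is entire because $C_{\beta,-j}=O(R_0^j)$. Only
finitely many levels exceed any given number, so (i) follows.

\bigskip

To prove (ii), note that $k\mapsto C_{\sigma+i\mu\cdot k}$ is
holonomic by Lemma \ref{coeff}. By Lemma \ref{dichotomy},
$\Omega_\sigma$ is dense in $\R$.

Suppose that some branch continues meromorphically across a point
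of the line. It then continues holomorphically across a segment
$\sigma+iI$, where $I\subset(-H,H)$ is an open interval. We shrink
$I$ so that it contains no point of $\Omega_a$ for $a>\sigma$.
All branches of the contributions of these levels are then
holomorphic near the segment, and so are the contributions of the
lower levels. Hence the function (\ref{level}), with $a=\sigma$,
continues across the segment. Its terms with $\omega\notin I$ have
a sum which is holomorphic for $\Im s\in I$, by the same rotation
of paths as before. Therefore
\[
G(s)=\int_{t_0}^\infty e^{-(s-\sigma)t}
\sum_{\omega\in I}C_{\sigma+i\omega}(t)\,e^{i\omega t}\,dt
\]
continues holomorphically across $\sigma+iI$.

The coefficients in this sum are not all zero, and their degrees
in $t$ are bounded above. Let $j$ be the largest degree, attained
at $\omega_0\in I$. Differentiating $G$ multiplies the integrand
by $-t$, so we may assume $j\geq0$. By Eq.\ (\ref{decay}) and
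Cauchy's estimates, the sum equals
\[
t^j\Big\{\sum_{\omega\in I}\gamma_\omega e^{i\omega t}+O(1/t)\Big\},
\qquad\sum_\omega|\gamma_\omega|<\infty,\quad\gamma_{\omega_0}\neq0.
\]
Dominated convergence now gives
\[
\lim_{\varepsilon\to0^+}\varepsilon^{j+1}
G(\sigma+i\omega_0+\varepsilon)=j!\,\gamma_{\omega_0}\neq0.
\]
This contradicts the holomorphy of $G$ at $\sigma+i\omega_0$. \qed

\section{Coupled first order systems}\label{systems}

\subsection{The self-adjoint extensions}

Let $D=D_1\oplus\dots\oplus D_n$ on $(0,1]$, where
\begin{equation}\label{Dj}
D_j=\begin{pmatrix}-i\partial_x+b_j/x&g_j/x\\
g_j/x&i\partial_x+b_j/x\end{pmatrix},\qquad
g_j\neq0,\quad g_j^2-b_j^2<\tfrac14,
\end{equation}
with real $b_j$ and $g_j$. We call each $D_j$ a \emph{channel},
and impose $\phi_2(1)=-i\phi_1(1)$ in each of them. For $b_j=0$, a
constant unitary change of basis turns $D_j$ into the operator
(\ref{old}), with the condition at $x=1$ used in \cite{FMPS}.

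Let us drop the index $j$ for the moment. The equation
$D_j\Phi=\lambda\Phi$ reads
\begin{equation}\label{ode}
\Phi'=\Big(\frac Rx+i\lambda S\Big)\Phi,\qquad
R=\begin{pmatrix}-ib&-ig\\ ig&ib\end{pmatrix},\quad
S=\begin{pmatrix}1&0\\0&-1\end{pmatrix}.
\end{equation}
Here $R^2=\gamma^2$, with $\gamma^2=g^2-b^2$. The channel is
\emph{subcritical} if $0<\gamma<1/2$, \emph{critical} if
$\gamma=0$, and \emph{supercritical} if $|b|>|g|$. In the last
case we put
\begin{equation}
\gamma=i\kappa,\qquad\kappa=\operatorname{sign}(b)\sqrt{b^2-g^2}.
\end{equation}

By variation of constants and the Schwarz inequality, each element
of the maximal domain satisfies $\Phi(x)=x^R\xi+O(x^{1/2})$ for a
unique boundary vector $\xi\in\C^2$. The matrix $x^R$ preserves
the flux $(S\xi,\xi)$, which is, up to a constant factor, the
boundary term of Green's formula at $x=0$. We choose coordinates
$\xi^\pm=(\alpha'\pm i\alpha)/2$ such that
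\[
(S\xi,\xi)=|\xi^+|^2-|\xi^-|^2=\Im(\alpha'\overline\alpha),
\]
in the following way.
\begin{itemize}
\item In a supercritical channel, $\xi^\pm$ is the component along
the eigenvector $(1,-(b\mp\kappa)/g)$ of $R$, suitably normalized.
This vector has eigenvalue $\mp i\kappa$ and flux of sign $\pm$.
\item In a subcritical channel, $\alpha$ and $\alpha'$ are the
components along eigenvectors for $-\gamma$ and $\gamma$. These
vectors have zero flux.
\item In a critical channel, $\alpha'$ is the component along
$\ker R$, and $\alpha$ is the component along a second vector of
zero flux.
\end{itemize}
Collect these coordinates into vectors $\xi^\pm\in\C^n$. The
self-adjoint extensions with our condition at $x=1$ are the
operators $D_U$ defined by
\begin{equation}
\xi^+=U\xi^-,\qquad U\in\mathrm U(n).
\end{equation}

\begin{thm}\label{model}
Let $Z$ be any of the functions $\zeta_\pm$, $\zeta$, $\eta$,
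$\zeta_{\rm abs}$ of $D_U$, and let $\sigma$ be as in Theorem
\ref{main}.
\begin{enumerate}
\item[(a)] If no two supercritical channels have a negative
irrational ratio $\kappa_i/\kappa_j$, then $\sigma=-\infty$ for
every $U$.
\item[(b)] If $n=2$, both channels are supercritical, and
$\kappa_1/\kappa_2$ is negative and irrational, then $\sigma=0$
unless $U$ is diagonal or antidiagonal. In these two cases
$\sigma=-\infty$.
\item[(c)] For any $n$, if some ratio $\kappa_i/\kappa_j$ is
negative and irrational, then $\sigma=0$ for all $U$ outside a
meager set of Haar measure zero.
\item[(d)] Every negative number is the value of $\sigma$ for some
system of the form (\ref{Dj}) and some $U$.
\end{enumerate}
\end{thm}

For example, (b) applies to $g_1=g_2=1$, $b_1=\sqrt2$,
$b_2=-\sqrt3$. The rest of this section contains the proof.

\subsection{The trace of the resolvent}

For $\Im\lambda>0$, Eq.\ (\ref{ode}) has a solution
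$\Psi(-2i\lambda x)$ which decays as $x\to\infty$ (see Appendix
\ref{kummer}). Its boundary vector is $(-2i\lambda)^R\xi_0$, with
$\xi_0$ independent of $\lambda$. This vector has positive flux,
because $\partial_x(S\Phi,\Phi)=-2\,\Im\lambda\,|\Phi|^2$ for any
solution. Its ratios $M=\alpha'/\alpha$ and
\[
w=\frac{\xi^-}{\xi^+}=\frac{M-i}{M+i}
\]
thus satisfy $\Im M>0$ and $|w|<1$ for $0<\Im t<\pi$, where
$\lambda=e^t$. The form of $R$ gives
\begin{equation}\label{weyl}
M=c\,e^{2\gamma t},\qquad M=c\,t+c',\qquad w=c\,e^{2i\kappa t}
\end{equation}
in the subcritical, critical and supercritical cases,
respectively. The constant $c$ is never zero. In the first two
cases this follows from $\Im M>0$ and $R\neq0$, and in the third
from Eq.\ (\ref{small}).

Define
\begin{equation}\label{P}
P(t)=\det\big(1-U\diag w_j\big)
\prod_{j\text{ not supercritical}}(M_j+i).
\end{equation}
This is a polynomial in the $w_j$ of the supercritical channels
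and the $M_j$ of the others, of degree at most one in each
variable. Determinants of this type also appear in the
construction of crystalline measures in \cite{KS}. Let $\Gamma$ be
the set of sums $2\sum\kappa_jk_j$ over the supercritical
channels, with integers $k_j\geq0$.

\begin{lem}\label{logP}
In closed substrips of $0<\Im t<\pi$,
\begin{equation}\label{lbeta}
\log P(t)\sim a_0t+j_0\log t+\sum_\beta l_\beta(t)\,e^{\beta t},
\end{equation}
where $l_\beta\in\K$, $\Re\beta\leq0$ and $\Im\beta\in\Gamma$.
With $\ell=2$, the function (\ref{h}) of $D_U$ satisfies
\begin{equation}\label{hP}
h(t)\sim\partial_t(1-\partial_t)\log P(t)+\sum_{j\geq0}d_je^{-jt}
\end{equation}
for some constants $d_j$. In the strip $-\pi<\Im t<0$ it is given
by $h(t)=\overline{h(\bar t)}$.
\end{lem}

For the first statement, regard the supercritical $w_j$ as
independent variables $w$ in the open unit polydisc. Write
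$P=\sum_ae^{at}P_a(w,t)$, a finite sum with real $a$ and
polynomials $P_a$. Let $a_0$ be the largest $a$ with $P_a\neq0$,
and let $Q(w)t^{j_0}$ be the leading term of $P_{a_0}$ in $t$.
Since $U\diag w_j$ is a strict contraction, $P$ does not vanish.
By Hurwitz's theorem, neither does
$Q=\lim e^{-a_0t}t^{-j_0}P$.

On a closed substrip, the values (\ref{weyl}) of $w$ stay in a
smaller closed polydisc. We can therefore expand $\log P$ in
powers of the quantities $e^{(a-a_0)t}P_a/P_{a_0}$, and then
expand each coefficient in its Taylor series in $w$. This gives
Eq.\ (\ref{lbeta}). It also shows that $|P|$ is bounded below for
large $\Re t$, and that the derivatives of $\log P$ have
expansions of the form (\ref{exp}).

For the second statement, let $\xi_j(\lambda)$ be the boundary
vector of the solution in the $j$-th channel which equals $(1,-i)$
at $x=1$. By Appendix \ref{kummer},
\[
F(\lambda)=\det\big(\diag\xi_j^+(\lambda)-U\diag\xi_j^-(\lambda)\big)
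\]
is entire of exponential type. Its zeros are the eigenvalues of
$D_U$. The order of a zero equals the multiplicity of the
eigenvalue. Otherwise the matrix would have a Jordan chain of
length two, and the self-adjoint operator $D_U$ would have one as
well. Hadamard's factorization then gives
\[
\Tr\{(D_U-\lambda)^{-2}\}=-\partial_\lambda^2\log F(\lambda),
\]
that is, $h=\partial_t(1-\partial_t)\log F$.

By Eq.\ (\ref{large}) and the lower bound on $|P|$, the difference
$\log F-\log P$ is $-in\lambda$ plus a multiple of $\log\lambda$
plus an asymptotic series in powers of $1/\lambda$. Such an
expansion can be differentiated in smaller sectors, and
Eq.\ (\ref{hP}) follows. The last assertion holds because the
spectrum is real. \qed

\bigskip

We can now compute the coefficients (\ref{C}) from
Eqs.\ (\ref{mellin}) and (\ref{shift}). Let $\beta$ be non real.
If $l_\beta=l_{\bar\beta}=0$, then $C_\beta=0$. If $l_\beta$ and
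$l_{\bar\beta}$ are bounded at $t=\infty$, then
\begin{equation}\label{Cmodel}
C_\beta(\infty)=\frac{\beta(1-\beta)}{2\pi i}
\Big\{(\epsilon_+-\epsilon_-e^{i\pi\beta})\,l_\beta(\infty)
-(\epsilon_+-\epsilon_-e^{-i\pi\beta})\,
\overline{l_{\bar\beta}(\infty)}\Big\}.
\end{equation}
Here $(\epsilon_+,\epsilon_-)$ is $(1,0)$, $(0,1)$,
$(1,e^{-i\pi\beta})$, $(1,-1)$ and $(1,1)$ for $\zeta_+$,
$\zeta_-$, $\zeta$, $\eta$ and $\zeta_{\rm abs}$, respectively.
Since $|e^{i\pi\beta}|\neq1$, in all five cases
\begin{equation}\label{test}
l_\beta(\infty)\neq0\ \text{ and }\ l_{\bar\beta}=0
\quad\Longrightarrow\quad C_{\bar\beta}(\infty)\neq0.
\end{equation}

\subsection{The position of the natural boundary}

We prove the four parts of Theorem \ref{model} in turn.

\medskip
\noindent(a) The hypothesis implies that the $\kappa_j$ all have
the same sign, or are all commensurable. In either case $\Gamma$
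is locally finite. By Lemma \ref{logP}, every $\Omega_a$ is
contained in $\Gamma\cup(-\Gamma)$. Hence $\sigma=-\infty$.

\medskip
\noindent(b) With $\Delta=\det U$, we have
\[
P=(1-U_{11}w_1)\big(1-w_2B(w_1)\big),\qquad
B(w)=\frac{U_{22}-\Delta w}{1-U_{11}w}.
\]
If $U$ is diagonal, then $P=(1-U_{11}w_1)(1-U_{22}w_2)$. If $U$ is
antidiagonal, then $P=1+\Delta w_1w_2$. In both cases the
frequencies of $\log P$ are locally finite, and $\sigma=-\infty$.

Otherwise all four entries of $U$ are nonzero, and $B$ has a pole
at $1/U_{11}$. For $k\geq1$, the coefficient of $w_2^k$ in
$\log P$ is $-B(w_1)^k/k$. The function $y=B^k=\sum_jy_jw^j$
solves
\[
(U_{22}-\Delta w)(1-U_{11}w)\,y'=k\,U_{12}U_{21}\,y.
\]
This equation expresses $U_{22}(j+1)y_{j+1}$ as a linear
combination of $y_j$ and $y_{j-1}$. As $y$ is not a polynomial, no
two consecutive $y_j$ vanish.

For each $k\geq1$ we can therefore choose $j\geq0$ with
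$y_j\neq0$ and $|j\kappa_1+k\kappa_2|\leq|\kappa_1|$. For
$\beta=2i(j\kappa_1+k\kappa_2)$, the coefficient $l_\beta$ is a
nonzero constant. Also $l_{\bar\beta}=0$, because
$-\Im\beta\notin\Gamma$. By Eq.\ (\ref{test}), $\Omega_0$ has
infinitely many points in a bounded interval. Thus $\sigma=0$, and
$\Omega_0$ is dense by Lemma \ref{dichotomy}.

\medskip
\noindent(c) Number the two channels $1$ and $2$. The set
$\mathcal C=\{U:\det(1-U)\neq0\}$ is open, dense and of full
measure in $\mathrm U(n)$. It is connected, by the Cayley
transform.

The coefficient in $P$ of the product of all the $M_j$ is
\[
Q_U(w)=\det\big(1-U\diag(w,1)\big),
\]
where the entries $1$ correspond to the channels which are not
supercritical. If $U'$ is the block of $U$ belonging to those
channels, then $Q_U(0)=\det(1-U')$. This is nonzero for
$U\in\mathcal C$, since a vector fixed by $U'$ is also fixed by
the unitary matrix $U$. Hence $Q_U$ is a constant multiple of the
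polynomial $Q$ in the proof of Lemma \ref{logP}.

It follows that, for imaginary $\beta\neq0$, the coefficient
$l_\beta$ is bounded at infinity, and $l_\beta(\infty)$ is the
mean value of $e^{-\beta t}\log Q_U(w(t))$ on the line
$\Im t=\pi/2$. The polynomial $Q_U$ has no zeros on a closed
polydisc containing these $w(t)$, and this persists under small
complex perturbations of $U$. By Eq.\ (\ref{Cmodel}),
$C_\beta(\infty)$ is a real analytic function of $U\in\mathcal C$.

Take $U=U_2\oplus(-1)\in\mathcal C$, where $U_2\in\mathrm U(2)$ is
neither diagonal nor antidiagonal. Up to a constant factor, $Q_U$
is the polynomial of part (b) times the factors $1+w_j$ of the
other supercritical channels. These factors only affect the
locally finite set of frequencies $\bigcup_j2\kappa_j\Z$. By (b),
there is a countable set of $\beta$, dense in $i\R$, for which
$C_\beta(\infty)\neq0$ at this $U$. Each of these analytic
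functions vanishes only on a nowhere dense null subset of
$\mathcal C$. Outside the union of these subsets, $\Omega_0$ is
dense and $\sigma=0$.

\medskip
\noindent(d) Write the prescribed number as $-4p\gamma$, with an
integer $p\geq1$ and $0<\gamma<1/2$. Let $n=p+2$. Take the
channels $1$ and $n$ supercritical, with $\kappa_1/\kappa_n$
negative and irrational. In the other channels take $b_j=0$ and
$g_j=\gamma$.

Let $\Theta$ be the adjacency matrix of the path $1,2,\dots,n$,
and let $U=(\Theta-i)^{-1}(\Theta+i)$. With $M=\diag M_j$ and
$M_j=i(1+w_j)/(1-w_j)$, Eq.\ (\ref{P}) becomes
\[
P={\rm const}\cdot(1-w_1)(1-w_n)\det(M-\Theta).
\]
The two supercritical vertices are not adjacent, so
$(M^{-1}\Theta)^2=O(e^{-2\gamma\Re t})$. For large $\Re t$ we thus
have the convergent expansion
\[
\log\det(M-\Theta)=\sum_j\log M_j
-\sum_{L\geq2}\frac1L\operatorname{tr}(M^{-1}\Theta)^L.
\]
The trace is a sum over closed walks of length $L$, with a factor
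$1/M_j$ for each visit to the vertex $j$. Each visit to an inner
vertex lowers the level by $2\gamma$. A walk which misses one of
the two ends contributes only frequencies in
$2\kappa_1\Z\cup2\kappa_n\Z$. The same is true of the terms
$\log M_j$, $\log(1-w_1)$ and $\log(1-w_n)$.

A walk which reaches both ends visits each inner vertex at least
twice, so its level is at most $-4p\gamma$. Equality holds only
for the round trip from $1$ to $n$, with its $2p+2$ choices of
starting point. These walks contribute a nonzero constant times
\[
e^{-4p\gamma t}\,\frac{(1-w_1)(1-w_n)}{(1+w_1)(1+w_n)}.
\]
All the Taylor coefficients of this fraction are nonzero. Hence
Eq.\ (\ref{test}) applies to
$\beta=-4p\gamma+2i(j\kappa_1+k\kappa_n)$ for all $j,k\geq1$. So
$\Omega_{-4p\gamma}$ is not locally finite, while $\Omega_a$ is
locally finite for every $a>-4p\gamma$. That is,
$\sigma=-4p\gamma$. \qed

\bigskip

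For a single channel with $b=0$ and a boundary condition which is
not scale invariant, $P$ is a linear combination of $1$ and
$e^{2|g|t}$. The exponents in Eq.\ (\ref{lbeta}) are then the
numbers $-2|g|k$, in agreement with \cite{FMPS}.

\section{Comments on the second order case}\label{second}

Natural boundaries also occur for operators which are bounded
below. The square $D_U^2$ is a nonnegative self-adjoint extension
of the second order cone operator $D^2$, and its $\zeta$-function
is $\zeta_{\rm abs}(2s)$. By Theorem \ref{model}, any line
$\Re s=\sigma$ with $\sigma\leq0$ is the natural boundary of such
a function.

On the other hand, suppose that the imaginary parts of the
exponents $\tau$ occurring in $\mathcal E$ are rational multiples
of one number. Then we can take $N\leq1$ in Theorem \ref{GKMthm},
and $\sigma=-\infty$ for every self-adjoint extension. If these
exponents are real, so is the set $\Sigma$. This is the situation
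for the operators of \cite{KLP}, which explains why only isolated
real singularities were found there. Theorem \ref{main} gives the
same structure when the coefficients depend on $x$, as they do for
the Laplacian of a warped cone.

\appendix

\section{The solutions in one channel}\label{kummer}

Eq.\ (\ref{ode}) has a fundamental matrix
$\sum_{j\geq0}(\lambda x)^jY_j\,x^R$, where $Y_0=1$ and
\[
(j-\operatorname{ad}R)\,Y_j=iSY_{j-1}.
\]
This recursion is solvable because $2\gamma$ is not a nonzero
integer, and it gives $\|Y_j\|\leq C^j/j!$. The determinant of the
fundamental matrix is $1$, as $R$ and $S$ are traceless. The
boundary vector $\xi(\lambda)$ of the solution equal to $(1,-i)$
at $x=1$ is therefore entire of exponential type.

\bigskip

In the variable $z=-2i\lambda x$, the equation is
$z\Psi'=(R-zS/2)\Psi$. Let $\mathsf U(a,c,z)$ be Tricomi's
function \cite[Chapter 13]{AS}. It satisfies
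\begin{align*}
z\,\mathsf U'(a,c,z)&=-a\,\mathsf U(a,c,z)
+a(a-c+1)\,\mathsf U(a+1,c,z)\\
&=(a-c+z)\,\mathsf U(a,c,z)-\mathsf U(a-1,c,z).
\end{align*}
These identities show that
\begin{equation}
\Psi(z)=e^{-z/2}z^\gamma
\begin{pmatrix}\mathsf U(\gamma+ib,1+2\gamma,z)\\
-ig\,\mathsf U(\gamma+ib+1,1+2\gamma,z)\end{pmatrix}
\end{equation}
is a solution. It decays exponentially in closed subsectors of
$\Re z>0$. For $\gamma=i\kappa$, its first component near $z=0$ is
\begin{equation}\label{small}
\frac{\Gamma(-2i\kappa)}{\Gamma(i(b-\kappa))}\,z^{i\kappa}
+\frac{\Gamma(2i\kappa)}{\Gamma(i(b+\kappa))}\,z^{-i\kappa}+O(z),
\end{equation}
where $\Gamma(\cdot)$ is Euler's function. Both coefficients are
nonzero, since $(b-\kappa)(b+\kappa)=g^2\neq0$.

\bigskip

Let $\widetilde\Psi$ be a second solution, with
$\det(\Psi,\widetilde\Psi)=1$. In closed subsectors of $\Re z>0$,
it equals $e^{z/2}z^{ib}$ times an asymptotic series in $1/z$,
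whose leading coefficient is a nonzero multiple of $(0,1)$. The
solution equal to $e=(1,-i)$ at $x=1$ is
\[
\det\big(e,\widetilde\Psi(-2i\lambda)\big)\,\Psi(z)
-\det\big(e,\Psi(-2i\lambda)\big)\,\widetilde\Psi(z).
\]
The second coefficient is exponentially small. Therefore, in
closed subsectors of $\Im\lambda>0$,
\begin{equation}\label{large}
\xi(\lambda)=e^{-i\lambda}\lambda^{ib}\,f(\lambda)
\Big\{(-2i\lambda)^R\xi_0+O(e^{-\varepsilon|\lambda|})\Big\}.
\end{equation}
Here $\varepsilon>0$, and the scalar function $f$ has an
asymptotic series in $1/\lambda$ with nonzero constant term.
Finally, the component $\xi^+$ of $(-2i\lambda)^R\xi_0$ is a
constant times $\lambda^{-i\kappa}$ in a supercritical channel,
and a constant times $\lambda^{-\gamma}(M+i)$ in the other
channels. This accounts for the product in Eq.\ (\ref{P}).

\end{document}
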